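\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\upshape(\roman*),leftmargin=2pc}
\newcommand{\HH}[1]{\mathrm{H}(#1)}
\newcommand{\NS}{\mathrm{NS}_{\omega_1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\res}{{\restriction}}

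\title{$\Sigma_1(\alpha)$-definable subsets of $\mathrm{H}(\omega_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $\omega_2$ is the least ordinal that can be the parameter of a $\Sigma_1$-definition of a well-ordering of the reals in the presence of large cardinals. If there is a measurable Woodin cardinal, then every set of reals that is $\Sigma_1$-definable from a countable sequence of ordinals below $\omega_2$ is homogeneously Suslin. Such parameters also give no $\Delta_1$-definition of a Bernstein subset of ${}^{\omega_1}\omega_1$ or of the nonstationary ideal on $\omega_1$. All of these conclusions can fail for the parameter $\omega_2$: a $\sigma$-closed forcing whose size is the least Mahlo cardinal adds a good $\Sigma_1(\omega_2)$-well-ordering of $\HH{\omega_2}$. This answers a question of L\"ucke, Schindler and Schlicht. The proofs use generic ultrapowers of models of size $\aleph_1$ and a coding by oscillation patterns that are missing from ladder systems.
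\end{abstract}

\maketitle

\section{Introduction}

We ask which ordinals allow a $\Sigma_1$-formula to define pathological subsets of $\HH{\omega_2}$ when large cardinals exist.

\begin{definition}
Let $p$ be a set.
\begin{enumerate}
\item A class is \emph{$\Sigma_1(p)$-definable} if it equals $\{x\mid\varphi(p,x)\}$ for a $\Sigma_1$-formula $\varphi$. A subset of $\HH{\omega_2}$ is \emph{$\Delta_1(p)$-definable} if both it and its complement in $\HH{\omega_2}$ are $\Sigma_1(p)$-definable.
\item For $B\subseteq\RR$, let $\calH_B=\langle\HH{\omega_2},\in,\NS,B\rangle$. For $p\in\HH{\omega_2}$, \emph{$\Sigma_1(p)$-definability over $\calH_B$} is defined in the same way, using the language and the satisfaction relation of $\calH_B$.
\item A \emph{good $\Sigma_1(p)$-well-ordering} is a well-ordering whose set of proper initial segments is $\Sigma_1(p)$-definable.
\end{enumerate}
\end{definition}

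By L\'evy reflection, (ii) includes (i) for subsets of $\HH{\omega_2}$ and parameters in $\HH{\omega_2}$.

L\"ucke, Schindler and Schlicht proved that a measurable cardinal above a Woodin cardinal rules out $\Sigma_1(\omega_1)$-definable well-orderings of the reals \cite[Theorem 1.2]{LSS}. Their argument admits real parameters, and so it covers all ordinals below the second uniform indiscernible $u_2$ (see Section \ref{sec:M2}). Under $\CH$, however, $u_2<\omega_2$. They asked whether a $\Sigma_1(\omega_2)$-definable well-ordering of the reals can coexist with a supercompact cardinal \cite[Question 7.5]{LSS}.

L\"ucke and M\"uller \cite{LM} later excluded long well-orderings of subsets of $\mathcal P(\omega_1)$, still for parameters in $\HH{\omega_1}\cup\{\omega_1\}$. They also showed that large cardinals allow large $\Sigma_1(\omega_2)$-definable almost disjoint families in $\mathcal P(\omega_2)$. Arbitrary ordinal parameters were studied by Ben-Neria and L\"ucke \cite{BL} for closed unbounded sets, and by Schlutzenberg \cite{Schl} for subsets of $\mathcal P(\kappa)$, where $\kappa$ is a limit of measurable cardinals.

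Our first result covers all ordinals below $\omega_2$. Note that a sequence $s\in{}^\omega\omega_2$ can code a real together with countably many such ordinals.

\begin{theorem}\label{thm:Hom}
Let $\delta$ be a measurable Woodin cardinal, let $s\in{}^\omega\omega_2$ and let $B\subseteq\RR$ be ${<}\delta$-universally Baire. Then every set of reals that is $\Sigma_1(s)$-definable over $\calH_B$ is $\kappa$-homogeneously Suslin for all $\kappa<\delta$. In particular, no well-ordering of the reals is $\Sigma_1(\alpha)$-definable for any $\alpha<\omega_2$.
\end{theorem}

These sets are therefore determined, are Lebesgue measurable and have the Baire property. The hypothesis is stronger than that of \cite{LSS}, and some strengthening is necessary: a measurable cardinal above a Woodin cardinal is consistent with $u_2<\omega_2$ and a $\Sigma_1(u_2)$-definable well-ordering of the reals (Corollary \ref{cor:M2}). We do not know the optimal hypothesis.

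The other two main results of \cite{LSS} about $\omega_1$ extend to the same parameters. A subtree of ${}^{<\omega_1}\omega_1$ is \emph{perfect} if it is $\sigma$-closed and splits above every node. A subset of ${}^{\omega_1}\omega_1$ is a \emph{Bernstein set} if neither it nor its complement contains all cofinal branches of a perfect tree.

\begin{theorem}\label{thm:Bernstein}
Assume that there is a measurable Woodin cardinal and let $s\in{}^\omega\omega_2$.
\begin{enumerate}
\item No Bernstein subset of ${}^{\omega_1}\omega_1$ is $\Delta_1(s)$-definable.
\item No subset of $\mathcal P(\omega_1)$ that includes the club filter and is disjoint from $\NS$ is $\Delta_1(s)$-definable.
\end{enumerate}
\end{theorem}

The next result shows that the bound $\omega_2$ in both theorems is optimal.

\begin{theorem}\label{thm:omega2}
Let $\kappa$ be a Mahlo cardinal and let $A\subseteq\RR$. There is a $\sigma$-closed partial order of size $\kappa$ with the $\kappa$-chain condition that forces the following statements.
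\begin{enumerate}
\item $\CH$ holds and $2^{\omega_1}=\omega_2=\kappa$.
\item There is a good $\Sigma_1(\omega_2)$-well-ordering of $\HH{\omega_2}$.
\item $A$, $\NS$ and some Bernstein subset of ${}^{\omega_1}\omega_1$ are $\Delta_1(\omega_2)$-definable.
\end{enumerate}
\end{theorem}

By the L\'evy--Solovay theorem, this forcing preserves the large cardinals above $\kappa$, including supercompact cardinals. So the answer to \cite[Question 7.5]{LSS} is positive, even with $\CH$. The two directions can be combined in one model.

\begin{corollary}\label{cor:threshold}
Let $\delta$ be a measurable Woodin cardinal. In some extension by a partial order of size less than $\delta$, $\CH$ holds, and the following are equivalent for every ordinal $\alpha$ below the least weakly inaccessible cardinal.
\begin{enumerate}
\item There is a $\Sigma_1(\alpha)$-definable well-ordering of the reals.
\item $\alpha\geq\omega_2$.
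\end{enumerate}
\end{corollary}

Some upper bound on $\alpha$ is needed here, because (i) fails for measurable cardinals $\alpha>\delta$ by \cite[Theorem 1.6]{LSS}.

Several ideas in the proofs come from earlier work. Building stationary tower generics along a club of Woodin cardinals is the method behind Woodin's $\Sigma^2_1$-absoluteness theorem (see \cite{Larson}) and his $\Sigma^2_2$-maximality theorem (see \cite{KLZ}). The latter is the closest relative of the last sentence of Theorem \ref{thm:Hom}: under $\CH$, it is a $\Sigma^2_2$-statement that a given $\Sigma_1$-formula well-orders the reals from some $\alpha<\omega_2$. We pass to homogeneously Suslin sets as in Steel \cite{Steel07}, and Section \ref{sec:baire} follows the tree construction in \cite[Lemma 4.3]{LSS}.

Abraham and Shelah \cite{AS} obtained a $\Delta^2_2$-well-ordering of the reals with $\CH$ by small forcing. If one gives up $\CH$ and starts from a supercompact limit of supercompact cardinals, then another route to the question of \cite{LSS} is suggested by two known results. These are Larson's model of Martin's Maximum with a definable well-ordering \cite{LarsonMM}, and Veli\v{c}kovi\'c's theorem that under this axiom inner models with the correct $\omega_2$ contain $\mathcal P(\omega_1)$ \cite{Vel}. We use neither. Our coding combines the oscillation of three countable sets, as in \cite{Gitik,Vel}, with the use of several generic threads, as in Jensen's separation of square principles of different widths (see \cite{CFM}).

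Section \ref{sec:towers} constructs the models of size $\aleph_1$ and their generic ultrapowers. Theorems \ref{thm:Hom} and \ref{thm:Bernstein} are proved in Sections \ref{sec:hom} and \ref{sec:baire}. Section \ref{sec:M2} treats the parameter $u_2$. Section \ref{sec:omega2} contains the proofs of Theorem \ref{thm:omega2} and Corollary \ref{cor:threshold}, and Section \ref{sec:questions} lists open questions.

\section{Stationary towers over models of size $\aleph_1$}\label{sec:towers}

In Sections \ref{sec:towers}--\ref{sec:baire}, we fix a measurable Woodin cardinal $\delta$ and a normal ultrafilter $U$ on $\delta$. We also fix $\theta$ of cofinality greater than $\delta$ such that $V_\theta\prec_{\Sigma_n}V$ for a sufficiently large $n$. A \emph{hull} is a countable elementary submodel of $V_\theta$ that contains $\delta$ and $U$.

For inaccessible $\lambda$, let $\QQ_\lambda$ be the countable stationary tower below $\lambda$. Its conditions are the sets $a\in V_\lambda$ that are stationary in $\mathcal P_{\omega_1}(\bigcup a)$. We have $a\leq b$ if $\bigcup b\subseteq\bigcup a$ and $Z\cap\bigcup b\in b$ for all $Z\in a$. A set $Z$ \emph{captures} $D\subseteq\QQ_\lambda$ if $Z\cap\bigcup a\in a$ for some $a\in D\cap Z$.

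\begin{fact}[Woodin, see {\cite[Sections 2.5 and 2.7]{Larson}}]\label{fact:tower}\leavevmode
\begin{enumerate}
\item Let $\lambda$ be a Woodin cardinal, let $g$ be generic on $\QQ_\lambda$ and let $j_g\colon V\to N_g$ be the generic ultrapower. Then $N_g$ is well-founded, $j_g(\omega_1)=\lambda$, and $a\in g$ if and only if $j_g[\bigcup a]\in j_g(a)$. Every element of $N_g$ has the form $j_g(f)(j_g[V_\gamma])$ with $\gamma<\lambda$ and $\dom f=\mathcal P_{\omega_1}(V_\gamma)$.
\item If $X$ is a hull, $\gamma\in X\cap\delta$ and $D\in X$ is predense in $\QQ_\delta$, then some hull $Y\supseteq X$ with $Y\cap V_\gamma=X\cap V_\gamma$ captures $D$.
\end{enumerate}
\end{fact}

Part (ii) is the usual consequence of the fact that $D\cap V_\kappa$ is semiproper for unboundedly many inaccessible $\kappa<\delta$.

Suppose that $\lambda<\lambda'$ are Woodin cardinals, $g'$ is generic on $\QQ_{\lambda'}$ and $g=g'\cap\QQ_\lambda$ is generic as well. Then $j_g(f)(j_g[V_\gamma])\mapsto j_{g'}(f)(j_{g'}[V_\gamma])$ defines an elementary embedding $k_{g,g'}\colon N_g\to N_{g'}$ with $k_{g,g'}\circ j_g=j_{g'}$. It maps $\lambda$ to $\lambda'$ and fixes every $\iota<\lambda$, since $\iota=\otp(j_g[\iota])$. We use the same notation over transitive models other than $V$.

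\begin{definition}\label{def:chain}
A \emph{chain} consists of a continuous increasing sequence $\langle X_\xi\mid\xi<\omega_1\rangle$ of hulls with union $X$, and ordinals $\lambda_\xi$, such that the following hold for all $\xi<\omega_1$.
\begin{enumerate}[label=(\alph*)]
\item $\lambda_\xi\in X_{\xi+1}\cap\bigcap(U\cap X_\xi)$.
\item $X\cap V_{\lambda_\xi}=X_\xi\cap V_\delta$ and $X\cap V_{\lambda_\xi+1}=\{D\cap V_{\lambda_\xi}\mid D\in X_\xi\cap V_{\delta+1}\}$.
\item $X_{\xi+1}$ captures every predense subset of $\QQ_\delta$ that lies in $X_\xi$.
\end{enumerate}
\end{definition}

By (b), we have $X\cap V_\gamma=X_\xi\cap V_\gamma$ for all $\gamma\in X_\xi\cap\delta$. So $X$, and each $X_\xi$ with $\xi$ a limit, captures all predense subsets of $\QQ_\delta$ that it contains. Moreover, the function $\xi\mapsto\otp(X_\xi\cap\delta)$ is strictly increasing and continuous.

\begin{lemma}\label{lem:chain}
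Every hull is the first member of a chain.
\end{lemma}

\begin{proof}
Given $X_\xi$, pick $\lambda=\lambda_\xi\in\bigcap(U\cap X_\xi)$. Then $X'=\{f(\lambda)\mid f\in X_\xi,\ \dom f=\delta\}$ is a hull that includes $X_\xi\cup\{\lambda\}$. A subset of $\delta$ in $X_\xi$ belongs to $U$ if and only if it contains $\lambda$. So if $f(\lambda)\in V_\lambda$, then by normality $f$ is constant on a set in $U\cap X_\xi$, and hence $f(\lambda)\in X_\xi$. If $f(\lambda)\subseteq V_\lambda$, then $f(\lambda)=D\cap V_\lambda$ for $D=[f]_U\in X_\xi$. Thus $X'$ meets $V_\lambda$ and $V_{\lambda+1}$ as prescribed in (b).

Starting from $X'$, apply Fact \ref{fact:tower}(ii) once for each of the countably many predense sets in $X_\xi$. Each time, choose $\gamma$ above $\lambda+1$ and above the ranks of the conditions used in the earlier captures. Let $X_{\xi+1}$ be the union of the resulting hulls, and take unions at limit stages. The step from $X_\eta$ to $X_{\eta+1}$ adds no element of $V_\gamma$ for any $\gamma\in X_\eta\cap\delta$, so (b) follows by induction.
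\end{proof}

\begin{definition}
Let $\Lambda$ be the set of Woodin cardinals $\lambda\leq\delta$ with the following property. If $b\in\QQ_\lambda$ and $f$ is a function on $b$ whose values are stationary subsets of $\omega_1$, then the set $a(\lambda,b,f)$ is stationary in $\mathcal P_{\omega_1}(V_{\lambda+1})$. Here $a(\lambda,b,f)$ consists of the countable $Z\prec V_{\lambda+1}$ that capture all predense subsets of $\QQ_\lambda$ in $Z$ and satisfy
\[ Z\cap\textstyle\bigcup b\in b\quad\text{and}\quad\otp(Z\cap\lambda)\in f(Z\cap\bigcup b). \]
\end{definition}

\begin{lemma}\label{lem:Lambda}
$\Lambda\cap\delta\in U$.
\end{lemma}

\begin{proof}
Let $b$ and $f$ be as above for $\lambda=\delta$, and let $F\colon V_{\delta+1}^{<\omega}\to V_{\delta+1}$. Choose a chain with $b,F\in X_0$ and $X_0\cap\bigcup b\in b$. The ordinals $\otp(X_\xi\cap\delta)$ for limit $\xi$ form a club, so one of them lies in $f(X_0\cap\bigcup b)$. Then $X_\xi\cap V_{\delta+1}$ is closed under $F$ and belongs to $a(\delta,b,f)$. Hence $\delta\in\Lambda$.

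The ultrapower of $V$ by $U$ contains $V_{\delta+1}$ and is closed under countable sequences. It therefore sees that $\delta$ is Woodin, and it computes the stationary sets $a(\delta,b,f)$ correctly. Now apply \L o\'s's theorem.
\end{proof}

For the rest of this section, fix a chain and set $\lambda_{\omega_1}=\delta$. Let $\pi\colon M\to X$ be the inverse of the transitive collapse and write $\bar z=\pi^{-1}(z)$. Then $\bar\delta=\omega_1$, and $V_\gamma^M$ is countable for all $\gamma<\omega_1$. The ordinals $\bar\lambda_\xi=\otp(X_\xi\cap\delta)$ for $\xi<\omega_1$ form a club in $\omega_1$, which is a subset of $\bar\Lambda$ by Lemma \ref{lem:Lambda}. A \emph{$\lambda$-generic} is an $M$-generic filter on $\QQ_\lambda^M$ that lies in $V$. Define
\[ K=\{\bar a\mid a\in X\cap\QQ_\delta,\ X\cap\textstyle\bigcup a\in a\}. \]

\begin{lemma}\label{lem:K}
Let $\xi\leq\omega_1$ be a limit ordinal.
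\begin{enumerate}
\item If $\langle g_\eta\mid\eta_0\leq\eta<\xi\rangle$ is increasing and each $g_\eta$ is a $\bar\lambda_\eta$-generic, then $\bigcup_\eta g_\eta$ is a $\bar\lambda_\xi$-generic.
\item $K\cap\QQ^M_{\bar\lambda_\xi}$ is a $\bar\lambda_\xi$-generic. In particular, $K$ is an $\omega_1$-generic.
\item There is an elementary $\sigma\colon N_K\to V_\theta$ with $\sigma\circ j_K=\pi$ that is the identity on $\HH{\omega_2}^{N_K}$ and has $X\cap V_\gamma$ in its range for all $\gamma\in X\cap\delta$. In particular, $j_K(\bar z)=z$ for all $z\in X\cap\HH{\omega_2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a predense subset of $\QQ_{\lambda_\xi}$ in $X$. By (b), it has the form $D\cap V_{\lambda_\xi}$ with $D\in X_\eta\cap V_{\delta+1}$ for some $\eta<\xi$, and we can take $\eta$ as large as we like. The set of $\iota<\delta$ for which $D\cap V_\iota$ is a predense subset of $\QQ_\iota$ belongs to $U$. This follows from (a) if $\xi<\omega_1$, and from \L o\'s's theorem if $\xi=\omega_1$. Hence $D\cap V_{\lambda_\eta}$ is predense in $\QQ_{\lambda_\eta}$, which gives (i). Also $D$ is predense in $\QQ_\delta$, so $X$ captures it by a condition in $X_{\eta+1}\cap V_\delta\subseteq V_{\lambda_\xi}$.

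A set $a\in X$ of countable sets with $X\cap\bigcup a\in a$ is stationary, since otherwise $X$ would contain a function witnessing the contrary. So $K$ is closed under the natural meets of conditions, and (ii) follows.

For (iii), define $\sigma(j_K(\bar f)(j_K[V^M_{\bar\gamma}]))=f(X\cap V_\gamma)$. This map is elementary by \L o\'s's theorem. Its range contains $\otp(X\cap\gamma)$ for all $\gamma\in X\cap\delta$, that is, all countable ordinals. So $\ran\sigma\cap\HH{\omega_2}$ is transitive.
\end{proof}

Part (iii) is what lets us handle ordinals above $u_2$. Every ordinal in $X\cap\omega_2$ is already an element of $M$, and some condition in $K$ forces it to be the image of its own collapse. We now construct other generics that contain this condition.

\begin{lemma}\label{lem:step}
Let $\lambda<\lambda'<\omega_1$ be in $\bar\Lambda$, let $g$ be a $\lambda$-generic and let $S$ be a stationary subset of $\lambda$ in $N_g$. Then there is a $\lambda'$-generic $g'\supseteq g$ with $\lambda\in k_{g,g'}(S)$.
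\end{lemma}

\begin{proof}
Write $S=j_g(f)(j_g[V^M_\gamma])$, where all values of $f$ are stationary in $M$. In $M$, let $a=a(\lambda,\mathcal P_{\omega_1}(V_\gamma),f)\in\QQ_{\lambda'}$. This condition is compatible with every $b\in\QQ_\lambda$: apply the definition of $\Lambda$ to the meet of $b$ and $\mathcal P_{\omega_1}(V_\gamma)$.

Let $g'$ be any $M$-generic filter on $\QQ^M_{\lambda'}$ with $a\in g'$, and set $j=j_{g'}$. Then $j[V^M_{\lambda+1}]\in j(a)$. So this set captures $j(D)$ for each predense $D\subseteq\QQ^M_\lambda$ in $M$, which means that $g'$ meets $D$. Thus $g'\cap\QQ^M_\lambda$ is $M$-generic. Moreover, $\lambda=\otp(j[\lambda])\in j(f)(j[V^M_\gamma])$.

It follows that, in $M$, restriction of the generic filter induces a complete embedding of the Boolean completion of $\QQ_\lambda$ into that of $\QQ_{\lambda'}$ below $a$. The quotient by $g$ has only countably many dense subsets in $M[g]$. So there is such a filter $g'\supseteq g$ in $V$.
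\end{proof}

Recall that $B\subseteq\RR$ is \emph{${<}\delta$-universally Baire} if for every $\lambda<\delta$ there are trees $T_0,T_1$ with $p[T_0]=B$ whose projections are complementary in all extensions by partial orders of size at most $\lambda$.

\begin{lemma}\label{lem:correct}
Let $B\in X$ be ${<}\delta$-universally Baire and let $\lambda\in\bar\Lambda\cap\omega_1$. Every $\lambda$-generic extends to an $\omega_1$-generic $G$ such that $j_G(\overline{\calH_B})$ is a transitive substructure of $\calH_B$.
\end{lemma}

\begin{proof}
Fix disjoint stationary sets $I_{\xi,n}\subseteq\omega_1\setminus\xi$ for $\xi<\omega_1$ and $n<\omega$. Using Lemmas \ref{lem:step} and \ref{lem:K}(i), we extend the given filter to an increasing sequence of $\bar\lambda_\eta$-generics $g_\eta$ for $\eta_0\leq\eta\leq\omega_1$. Once $g_\xi$ is defined for $\xi<\omega_1$, let $\langle S_{\xi,n}\mid n<\omega\rangle$ list the countably many stationary subsets of $\bar\lambda_\xi$ in $N_{g_\xi}$. If $\eta\in I_{\xi,n}$ with $\xi\geq\eta_0$, then choose $g_{\eta+1}$ with $\bar\lambda_\eta\in k_{g_\xi,g_{\eta+1}}(S_{\xi,n})$. Let $G=g_{\omega_1}$.

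The model $N_G$ is the direct limit of the earlier models, and $\omega_1^{N_G}=\omega_1$. Each of its stationary subsets of $\omega_1$ has the form $k_{g_\xi,G}(S_{\xi,n})$. This set includes $\{\bar\lambda_\eta\mid\eta\in I_{\xi,n}\}$, so it is stationary in $V$. Hence $N_G$ is correct about $\NS$.

Each real $x\in N_G$ lies in $N_g$ for some $g=g_\eta$ with $\eta<\omega_1$. Take trees $T_0,T_1\in M$ as above for $\bar B$ and $\bar\lambda_\eta$. Since $x\in M[g]$, there is $i<2$ with $x\in p[T_i]$. Then $x\in p[\pi(T_i)]$ and $x\in p[j_g(T_i)]$, and by absoluteness the latter holds in $N_g$. So $x\in B$, $x\in j_g(\bar B)$ and $x\in j_G(\bar B)$ are all equivalent to $i=0$.
\end{proof}

\section{$\Sigma_1(s)$-definable sets and homogeneously Suslin sets}\label{sec:hom}

Let $s$ and $B$ be as in Theorem \ref{thm:Hom}, and let $A\subseteq\RR$ be $\Sigma_1(s)$-definable over $\calH_B$. For $n<\omega$, let $D_n$ be the dense set of conditions in $\QQ_\delta$ that decide the value of $j_{\dot G}(s)(n)$. We first find a family of hulls whose generic extensions compute $A$ correctly.

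\begin{lemma}\label{lem:term}
For every $\kappa<\delta$ there are a hull $Y$, ordinals $\gamma,\rho\in Y$ with $\kappa<\gamma<\rho<\delta$ and $\rho$ Woodin, a $\Col(\omega,\rho)$-name $\tau\in Y$, and a subset $E$ of the transitive collapse of $Y\cap V_\gamma$ with the following property.

Let $Y'\supseteq Y$ be a hull with $Y'\cap V_\gamma=Y\cap V_\gamma$. Let $P$ be its transitive collapse, and let $\bar\rho,\bar\tau\in P$ be the images of $\rho,\tau$. If $h$ is $\Col(\omega,\bar\rho)$-generic over $P$ and $E\in P[h]$, then for all reals $x\in P[h]$,
\[ x\in A\iff\langle E,x\rangle\in\bar\tau^h. \]
\end{lemma}

\begin{proof}
Take a chain with $A,B,s,\kappa\in X_0$. Set $Y=X_2$ and $\gamma=\lambda_1$, and pick a Woodin cardinal $\rho\in Y$ between $\gamma$ and $\delta$. Let $E$ be the pointwise image of $\{a\in Y\cap\QQ_\gamma\mid Y\cap\bigcup a\in a\}$ under the collapse of $Y$. Since $X_1$ captures each $D_n$ and $X_1\cap V_\delta=Y\cap V_\gamma$, the set $E$ contains the collapse of an element of each $D_n$.

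Let $\tau\in Y\cap V_\delta$ be a $\Col(\omega,\rho)$-name for the set of pairs $\langle e,x\rangle$, with $e\subseteq\QQ_\gamma^V$ and $x$ a real, that satisfy the following statement. For some $\lambda\in\Lambda\cap\delta$, a further collapse of $V_{\lambda+1}$ to $\omega$ adds a $V$-generic filter $g$ on $\QQ^V_\lambda$ with $e\subseteq g$ and $x\in j_g(A)$.

Now let $Y'$ be given. Start a new chain with $Y'$, and let $X$, $M$, $K$ and $\sigma$ be the objects that Section \ref{sec:towers} associates with it. We have $X\cap V_{\gamma'}=Y'\cap V_{\gamma'}$ for all $\gamma'\in Y'\cap\delta$. So $P$ and $M$ have the same $\bar\rho$ and $\bar\tau$ and the same generic filters on $\Col(\omega,\bar\rho)$, and $E\subseteq K$. Define
\[ A^*=\bigcup\{j_g(\bar A)\mid\lambda\in\bar\Lambda\cap\omega_1,\ g\text{ is a $\lambda$-generic},\ E\subseteq g\}. \]
For fixed $\lambda$, the existence of such a filter $g$ with $x\in j_g(\bar A)$ is a $\Sigma^1_1$-statement about $x$ and a code for $\langle V^M_{\lambda+1},\in,E,\bar A\rangle$. Filters that collapse $V^M_{\lambda+1}$ generically over $M[h]$ exist in $V$. So $\Sigma^1_1$-absoluteness shows that, whenever $E,x\in P[h]$,
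\begin{equation}\label{eq:star}
\langle E,x\rangle\in\bar\tau^h\iff x\in A^*.
\end{equation}

\begin{claim*}
$A\cap N_K\subseteq A^*\subseteq A$.
\end{claim*}

\begin{proof}
If $x\in A\cap N_K$, then $x\in j_K(\bar A)$, because $\sigma$ is elementary and fixes $x$. For all sufficiently large countable limit ordinals $\xi$, the $\bar\lambda_\xi$-generic $g=K\cap\QQ^M_{\bar\lambda_\xi}$ includes $E$ and satisfies $x\in N_g$. Then $x\in j_g(\bar A)$, so $x\in A^*$.

Conversely, let $g$ witness that $x\in A^*$, and extend it to $G$ as in Lemma \ref{lem:correct}. Both $G$ and $K$ include $E$, which meets every $\bar D_n$. Therefore $j_G(\bar s)=j_K(\bar s)=s$. Since $x\in j_G(\bar A)$, the $\Sigma_1$-formula that defines $A$ holds of $s$ and $x$ in $j_G(\overline{\calH_B})$. It then holds in $\calH_B$.
\end{proof}

By \eqref{eq:star} and the claim, the lemma can only fail if there are $h$ and $x\in A$ with $E,x\in P[h]$ and $\langle E,x\rangle\notin\bar\tau^h$. This is a statement about $A$, $\gamma$, $\rho$, $\tau$ and the countable set $X\cap V_{\gamma'}$, for any sufficiently large $\gamma'\in Y\cap\delta$. All of these lie in $\ran\sigma\prec V_\theta$. So there would be such a pair with $x\in\ran\sigma$, and hence with $x\in A\cap N_K\subseteq A^*$. This contradicts \eqref{eq:star}.
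\end{proof}

We need the following results on iteration trees, in the setting of \cite{Steel07}. An iteration tree is \emph{$2^\omega$-closed} if each of its extenders gives an ultrapower closed under $2^\omega$-sequences in the model from which it is taken.

\begin{fact}\label{fact:trees}
Let $P$ be countable and transitive, let $\pi\colon P\to V_\theta$ be elementary and let $\bar\gamma\in P$ be an ordinal. Let $W$ be the set of $2^\omega$-closed iteration trees $\calT$ of length $\omega+1$ on $P$, with critical points above $\bar\gamma$, such that the copied tree $\pi\calT$ on $V$ has a well-founded last model. Let $i^\calT\colon P\to P^\calT$ denote the embedding into the last model of $\calT$.
\begin{enumerate}
\item \emph{(Wind\ss us, see \cite[Lemma 1.1]{Steel07})} The set of codes for elements of $W$ is $\pi(\bar\gamma)$-homogeneously Suslin.
\item \emph{(Neeman \cite{Neeman}, Martin--Steel \cite{MS94})} If $\bar\rho>\bar\gamma$ is Woodin in $P$, then every real lies in a $\Col(\omega,i^\calT(\bar\rho))$-generic extension of $P^\calT$ for some $\calT\in W$.
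\end{enumerate}
\end{fact}

In (ii), Neeman's theorem provides a tree of length $\omega$ for which every well-founded cofinal branch works. The theorem of Martin and Steel provides a well-founded cofinal branch of its copy.

\begin{proof}[Proof of Theorem \ref{thm:Hom}]
Fix $\kappa<\delta$ and take $Y,\gamma,\rho,\tau,E$ from Lemma \ref{lem:term}. Let $\pi\colon P\to Y$ be the inverse of the collapse, and define $W$ from $\bar\gamma=\pi^{-1}(\gamma)$.

Let $\calT\in W$ and let $j\colon V\to V^*$ be the embedding into the last model of $\pi\calT$. The copy map $\pi^*\colon P^\calT\to j(V_\theta)$ satisfies $\pi^*\circ i^\calT=j\circ\pi=j(\pi)$. By absoluteness of well-foundedness, $V^*$ contains an elementary map with this property. Since $j$ fixes $P^\calT$ and $i^\calT$, there is an elementary $\pi'\colon P^\calT\to V_\theta$ with $\pi'\circ i^\calT=\pi$. Its range $Y'$ includes $Y$, and $Y'\cap V_\gamma=Y\cap V_\gamma$ because the critical points of $\calT$ are above $\bar\gamma$. So Lemma \ref{lem:term} applies to $P^\calT$.

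Apply Fact \ref{fact:trees}(ii) to a real that codes both $E$ and a given real $x$. We see that $x\in A$ if and only if there are $\calT\in W$ and a $P^\calT$-generic filter $h$ on $\Col(\omega,i^\calT(\bar\rho))$ with $\langle E,x\rangle\in i^\calT(\bar\tau)^h$. Hence $A$ is a projection of the intersection of a Borel set with a $\gamma$-homogeneously Suslin set. So $A$ is $\gamma$-weakly homogeneously Suslin, and $\gamma>\kappa$.

By Lemma \ref{lem:Lambda}, $\delta$ is a limit of Woodin cardinals. The Martin--Steel theorem \cite{MS89} then shows that a set that is $\kappa$-weakly homogeneously Suslin for all $\kappa<\delta$ is $\kappa$-homogeneously Suslin for all $\kappa<\delta$ (see \cite[Section 3.3]{Larson}). Such sets have the Baire property, and no well-ordering of $\RR$ does.
\end{proof}

\section{$\Sigma_1(s)$-definable subsets of ${}^{\omega_1}\omega_1$}\label{sec:baire}

Both parts of Theorem \ref{thm:Bernstein} follow from the next lemma.

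\begin{lemma}\label{lem:perfect}
Let $s\in{}^\omega\omega_2$ and let $\mathcal X\subseteq{}^{\omega_1}\omega_1$ be $\Sigma_1(s)$-definable. Suppose that $x\in\mathcal X$ and $S=\{\iota<\omega_1\mid x(\iota)>0\}$ is stationary and costationary. Then there are a club with increasing enumeration $\langle d_\eta\mid\eta<\omega_1\rangle$ and elements $x_z\in\mathcal X$ for $z\in{}^{\omega_1}2$ such that the following hold for all $\eta<\omega_1$.
\begin{enumerate}
\item $x_z\res d_\eta$ depends only on $z\res\eta$.
\item $x_z(d_\eta)>0$ if and only if $z(\eta)=1$.
\end{enumerate}
In particular, the $x_z$ are exactly the cofinal branches of a perfect tree.
\end{lemma}

\begin{proof}
Take a chain with $s,x\in X_0$ and set $d_\eta=\bar\lambda_{\omega+\eta}$ for $\eta\leq\omega_1$. For $t\in{}^\eta2$, we define a $d_\eta$-generic $g_t$, increasing with $t$. Let $g_\emptyset=K\cap\QQ^M_{d_0}$. This filter meets every $\bar D_n$, where $D_n$ is defined from $s$ as in Section \ref{sec:hom}. At limits, take unions and use Lemma \ref{lem:K}(i). At successors, apply Lemma \ref{lem:step} to $j_{g_t}(\bar S)$ and to its complement, so that $d_\eta\in j_{g_{t^\frown i}}(\bar S)$ if and only if $i=1$.

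For $z\in{}^{\omega_1}2$, let $x_z=j_{g_z}(\bar x)$. Since $j_{g_z}(\bar s)=j_K(\bar s)=s$, elementarity and upward absoluteness give $x_z\in\mathcal X$. The factor map into $N_{g_z}$ from $N_{g_{z\res\eta}}$ has critical point $d_\eta$, so $x_z\res d_\eta=j_{g_{z\res\eta}}(\bar x)$. This proves (i) and (ii).

For the last statement, let $y$ be a function on a limit ordinal at most $\omega_1$ whose proper initial segments are all initial segments of functions $x_z$. Choose $z$ such that, for $d_\eta\in\dom y$, we have $z(\eta)=1$ exactly if $y(d_\eta)>0$. Then $y\subseteq x_z$ by (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Bernstein}]
We may assume that $\omega_1$ is a term of $s$. Let $x$ be the characteristic function of a stationary and costationary subset of $\omega_1$. If $\mathcal X\subseteq{}^{\omega_1}\omega_1$ is $\Delta_1(s)$-definable, then Lemma \ref{lem:perfect} applies to whichever of $\mathcal X$ and its complement contains $x$. This proves (i).

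For (ii), apply the same argument to the characteristic functions of the members of a $\Delta_1(s)$-definable subset of $\mathcal P(\omega_1)$ and of its complement. Taking $z$ constant, we find a set in the club filter and a nonstationary set on the same side.
\end{proof}

\section{$\Sigma_1(u_2)$-definable sets in $M_2$}\label{sec:M2}

Assume that every real has a sharp. Let $\nu_x(\gamma)$ be the least Silver indiscernible for $L[x]$ above $\gamma$. The uniform indiscernibles satisfy $u_1=\omega_1$ and $u_{n+1}=\sup_{x\in\RR}\nu_x(u_n)$. Every ordinal below $u_\omega$ has the form $t^{L[x]}(u_1,\dots,u_n)$ for a real $x$ and a Skolem term $t$ (see \cite[Sections 14 and 15]{Kanamori}).

If $\alpha<u_2$, then $\alpha$ can be computed from a sharp, $\omega_1$ and finitely many countable ordinals. So $\{\alpha\}$ is $\Sigma_1$-definable from $\omega_1$ and a real, and \cite[Theorem 4.1]{LSS} applies to $\alpha$. We show that the hypothesis of that theorem reaches no further. The argument is an application of the Martin--Solovay tree \cite{MSo}.

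\begin{lemma}\label{lem:u2}
If every real has a sharp, then every $\Sigma^1_4$-set is $\Sigma_1(u_2)$-definable.
\end{lemma}

\begin{proof}
Let $N$ be a transitive model of a sufficiently large finite fragment of $\ZFC$ in which every real has a sharp, and suppose that $u_2^N=u_2$. Then $\omega_1^N=\omega_1$, since $u_2^N\leq\omega_2^N$. So $N$ is correct about sharps. For each real $x$, there is $y\in N$ with $\nu_x(\omega_1)<\nu_y(\omega_1)$. Indiscernibility for $L[x^\#,y^\#]$ gives $\nu_x(u_n)<\nu_y(u_n)$ for all $n\geq1$. By induction, $u_n^N=u_n$ for all $n\geq1$.

Thus every ordinal below $u_\omega$ has the form $t^{L[y]}(u_1,\dots,u_n)$ with $y\in N$. It follows that $N$ and $V$ have the same shift maps $t^{L[y]}(u_1,\dots,u_n)\mapsto t^{L[y]}(u_{i_1},\dots,u_{i_n})$. They therefore have the same Martin--Solovay tree, which projects to a complete $\Pi^1_2$-set in both models. So $N$ is $\Sigma^1_3$-correct.

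By this and reflection, a $\Sigma^1_4$-statement about a real is true if and only if it holds in some such model $N$. This is a $\Sigma_1(u_2)$-condition.
\end{proof}

\begin{corollary}\label{cor:M2}
Assume that $M_2$ exists. In $M_2$, there is a measurable cardinal above a Woodin cardinal, $u_2<\omega_2$, and some well-ordering of the reals is $\Sigma_1(u_2)$-definable.
\end{corollary}

\begin{proof}
The model $M_2$ has two Woodin cardinals, satisfies $\CH$ and has a $\Sigma^1_4$-well-ordering of its reals \cite{Steel95}. By $\CH$, $u_2$ is a supremum of $\aleph_1$ many ordinals below $\omega_2$. Now apply Lemma \ref{lem:u2}.
\end{proof}

\section{$\Sigma_1(\omega_2)$-definable subsets of $\HH{\omega_2}$}\label{sec:omega2}

This section uses no large cardinals beyond a Mahlo cardinal until its last proof. We isolate a $\Sigma_1(\omega_2)$-property of elements of ${}^{\omega_1}2$, and then force it to hold for exactly the elements that we choose.

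\subsection{Patterns in ladder systems}

A \emph{segment} is a nonempty countable set of ordinals without a largest element. A \emph{trace} of a set $c$ of ordinals is a segment that is a proper initial segment of $c$. A \emph{triple} is a set of three segments with a common supremum, which we call the supremum of the triple.

Fix a recursive injection $\#\colon{}^{<\omega}2\to\omega\setminus\{0\}$. For $r\in{}^\omega2$, define
\[ w_r=1\,0^{\#(r\res0)}\,1\,0^{\#(r\res1)}\,1\cdots\in{}^\omega2,\qquad y_r=\langle2,w_r(0),2,w_r(1),\dots\rangle\in{}^\omega3. \]
Consecutive values of $y_r$ are distinct, each value occurs infinitely often, and $y_r(n)$ depends only on $r\res n$. In every tail of $y_r$, the symbol $2$ is the only one that fills every second place. In $w_r$, the symbol $1$ never occurs twice in a row, while $0$ does so infinitely often. So any tail of $y_r$ determines $r$, even after the three symbols have been permuted.

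\begin{definition}\label{def:avoid}\leavevmode
\begin{enumerate}
\item A triple \emph{codes} $r\in{}^\omega2$ if it has an enumeration $\{e^0,e^1,e^2\}$ and there is a strictly increasing sequence $\langle\gamma_n\mid n<\omega\rangle$, cofinal in its supremum, such that for all $k<3$ and all sufficiently large $n$,
\[ e^k\cap[\gamma_n,\gamma_{n+1})\neq\emptyset\iff y_r(n)=k. \]
\item A triple \emph{reads} $z\in{}^\xi2$ if its members have order type at most $\xi$ and it codes a real $r$ of the following form. The even digits of $r$ code a well-ordering of $\omega$ of type $\xi$, and $r(2n+1)=z(\zeta_n)$, where $\zeta_n$ is the rank of $n$ in this well-ordering.
\item A \emph{ladder system} is a sequence $\langle d_\beta\mid\beta\in\omega_2\cap\mathrm{Lim}\rangle$ such that $d_\beta$ is a cofinal subset of $\beta$ of order type at most $\omega_1$. Its \emph{traces} are the traces of the sets $d_\beta$.
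\item A ladder system \emph{avoids} $a\in{}^{\omega_1}2$ if the triples of its traces that read an initial segment of $a$ have suprema bounded below $\omega_2$.
\end{enumerate}
\end{definition}

In (i), a tail of $y_r$ records which $e^k$ owns each maximal block of a final part of $e^0\cup e^1\cup e^2$. So a triple codes at most one real and reads at most one function, and both can be computed in any transitive model of $\ZFC^-$ that contains the triple.

Hence $a$ is avoided by a ladder system if and only if this is true in some transitive $N\models\ZFC^-$ with $\omega_2^N=\omega_2$. Such a model also has the correct $\omega_1$. This shows that \emph{the set of all $a$ that are avoided by some ladder system is $\Sigma_1(\omega_2)$-definable}.

\subsection{The forcing}

Fix a Mahlo cardinal $\kappa$. A \emph{precondition} is a pair $p=\langle c_p,R_p\rangle$ with the following properties.
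\begin{itemize}
\item $c_p$ is a countable function whose domain consists of pairs $\langle\nu,\beta\rangle$ with $\nu<\beta<\kappa$ and $\operatorname{cof}(\beta)>\omega$. Each $c_p(\nu,\beta)$ is a countable subset of $\beta$ with a largest element.
\item $R_p$ is a countable set of pairs $\langle\nu,e\rangle$, where $e$ is a segment and $\nu<\sup e<\kappa$.
\item If $e$ is a trace of $c_p(\nu,\beta)$ and $\sup e>\nu$, then $\langle\nu,e\rangle\in R_p$.
\end{itemize}
We let $q\leq p$ if $R_q\supseteq R_p$, $\dom c_q\supseteq\dom c_p$ and each $c_q(\nu,\beta)$ end-extends $c_p(\nu,\beta)$.

The restriction $p\res\mu$ keeps the coordinates $\langle\nu,\beta\rangle$ with $\beta<\mu$ and the pairs $\langle\nu,e\rangle$ with $\sup e<\mu$. If $u=u\res\mu\leq p\res\mu$, then $u$ and $p$ have a greatest lower bound $u\wedge p$, which agrees with $u$ below $\mu$ and with $p$ elsewhere.

By recursion on $\mu\leq\kappa$, we define partial orders $\PP_\mu$ and, for $\mu<\kappa$, $\PP_\mu$-names $\dot x_\mu$ and $\dot a_\mu$ for elements of ${}^{\omega_1}2$. The order $\PP_\mu$ consists of the preconditions $p=p\res\mu$ that satisfy:
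\begin{itemize}
\item[$(*)$] If $t$ is a triple that reads $z$ and $\{\nu\}\times t\subseteq R_p$, then there is $v\in\PP_\nu$ with $p\leq v$ and $v\Vdash_{\PP_\nu}\check z\not\subseteq\dot a_\nu$.
\end{itemize}

For the names, fix a function $F\colon\kappa\to V_\kappa$ that takes every value cofinally often. Let $\dot x_\mu=F(\mu)$ if this is a $\PP_\mu$-name for an element of ${}^{\omega_1}2$, and let $\dot x_\mu$ name the zero function otherwise. We code elements of $\HH{\omega_2}$ by elements of ${}^{\omega_1}2$ in the usual absolute way, through well-founded extensional relations. If $\mu=\iota+1$, let $\dot a_\mu$ name a code for $\langle\dot x_{\iota'}\mid\iota'<\iota\rangle$, provided that one exists. In all other cases, let it name a code for the empty sequence. Set $\PP=\PP_\kappa$.

If $p\in\PP$, then $p\res\mu\in\PP_\mu$. If also $u\in\PP_\mu$ and $u\leq p\res\mu$, then $u\wedge p\in\PP$, because a triple has a single supremum and so comes entirely from $R_u$ or entirely from $R_p$. Therefore $\PP_\mu$ is a complete suborder of $\PP$.

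\begin{lemma}\label{lem:cc}
If $\mu\leq\kappa$ is inaccessible, then $\PP_\mu$ has the $\mu$-chain condition.
\end{lemma}

\begin{proof}
Let $\langle p_\beta\mid\beta<\mu\rangle$ be a sequence in $\PP_\mu$. If $\beta$ has uncountable cofinality, then $p_\beta\res\beta\in\PP_\iota$ for some $\iota<\beta$, and $|\PP_\iota|<\mu$. Fodor's lemma yields $\beta<\beta'$ with $p_\beta\res\beta=p_{\beta'}\res\beta'$ and $p_\beta\in\PP_{\beta'}$. Then $p_\beta\wedge p_{\beta'}$ is a common extension.
\end{proof}

Call $p\in\PP$ \emph{tight} if, for each $\langle\nu,\beta\rangle\in\dom c_p$, the maximum of $c_p(\nu,\beta)$ is at least as large as
\begin{itemize}
\item every $\sup e<\beta$ with $\langle\nu,e\rangle\in R_p$, and
\item every $\beta'<\beta$ with $\langle\nu,\beta'\rangle\in\dom c_p$.
\end{itemize}
Adding a new coordinate with value $\{0\}$, or a new point on top of some $c_p(\nu,\beta)$, creates no traces. Since $\operatorname{cof}(\beta)>\omega$, the tight conditions are dense.

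The \emph{limit} of a descending sequence $\langle p_n\mid n<\omega\rangle$ of tight conditions is formed as follows. Take the union of the sets $R_{p_n}$, and at each coordinate $\langle\nu,\beta\rangle$ take the union $c$ of the sets $c_{p_n}(\nu,\beta)$. If $c$ has no largest element, put $\sup c$ on top of it. If moreover $\sup c>\nu$, add $\langle\nu,c\rangle$ to the second component as a \emph{new pair}.

\begin{lemma}\label{lem:closed}
The limit is a condition. Hence the tight conditions form a dense $\sigma$-closed subset of $\PP$.
\end{lemma}

\begin{proof}
Let $\langle\nu,c\rangle$ be the new pair from the coordinate $\langle\nu,\beta\rangle$. By the first clause of tightness, no $\langle\nu,e\rangle\in\bigcup_nR_{p_n}$ has $\sup e=\sup c$. By the second clause, new pairs from different coordinates $\langle\nu,\beta\rangle$ and $\langle\nu,\beta'\rangle$ have different suprema. So every triple relevant to $(*)$ already occurs in some $p_n$.
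\end{proof}

Let $G$ be $\PP$-generic over $V$ and set $G_\mu=G\cap\PP_\mu$. Then $c(\nu,\beta)=\bigcup_{p\in G}c_p(\nu,\beta)$ is cofinal in $\beta$ and has order type $\omega_1$. In $V[G_{\iota+1}]$, every $V$-regular cardinal in $(\omega_1,\iota]$ has cofinality $\omega_1$, and so $|\iota|\leq\omega_1$ there. Together with Lemmas \ref{lem:cc} and \ref{lem:closed}, this shows that $\CH$ and $2^{\omega_1}=\omega_2=\kappa$ hold in $V[G]$.

Write $x_\iota$ and $a_\nu$ for the interpretations of the names. The sequence $\vec x=\langle x_\iota\mid\iota<\kappa\rangle$ enumerates ${}^{\omega_1}2$ in $V[G]$. Every $a_\nu$ codes a proper initial segment of $\vec x$, and every proper initial segment is coded by some $a_\nu$.

\begin{lemma}\label{lem:coding}
In $V[G]$, an element of ${}^{\omega_1}2$ is avoided by some ladder system if and only if it equals $a_\nu$ for some $\nu<\kappa$.
\end{lemma}

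\begin{proof}
Given $\nu$, let $d_\beta=c(\nu,\beta)$ whenever this set is defined. For the other limit ordinals $\beta<\kappa$, let $d_\beta$ be cofinal in $\beta$ and of order type $\operatorname{cof}(\beta)$. If $t$ is a triple of traces of this system with supremum above $\nu$, then $\{\nu\}\times t\subseteq R_p$ for some $p\in G$. By $(*)$, the system avoids $a_\nu$.

For the converse, work in $V$ and suppose that $p$ forces the following statements:
\begin{itemize}
\item $\dot b\in{}^{\omega_1}2$ is different from all $\dot a_\nu$.
\item $\dot d$ is a ladder system, and no triple of its traces with supremum above $\gamma_0$ reads an initial segment of $\dot b$.
\end{itemize}
Since $\kappa$ is Mahlo and $\PP$ has the $\kappa$-chain condition, we can choose an inaccessible $\mu<\kappa$ above $\gamma_0$ such that $p\in\PP_\mu$, $\dot b$ is a $\PP_\mu$-name, and the following holds:
\begin{itemize}
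\item[$(\dagger)$] For each segment $e\subseteq\mu$, some maximal antichain of $\PP$ contained in $\PP_\mu$ consists of conditions that decide whether $\check e$ is a trace of $\dot d$.
\end{itemize}
For finite $I\subseteq\mu$, let $\dot Z_I$ name $\dot d_\mu\cup\bigcup_{\nu\in I}\dot c(\nu,\mu)$. Then $p$ forces that $\dot Z_I\cap\gamma$ is countable for all $\gamma<\mu$.

\begin{claim*}
Let $q\leq p$ and let $I\subseteq\mu$ be finite. For all sufficiently large $\gamma<\mu$, the following holds. If $u\in\PP_\mu$, $u\leq q\res\mu$ and $\gamma'<\mu$, then some extension of $u\wedge q$ forces $\dot Z_I\cap[\gamma,\gamma')=\emptyset$.
\end{claim*}

\begin{proof}
Otherwise there are an increasing sequence $\langle\beta_\iota\mid\iota<\mu\rangle$ in $\mu$ and conditions $u_\iota\leq q\res\mu$ in $\PP_\mu$ such that $u_\iota\wedge q$ forces $\dot Z_I$ to meet $[\beta_\iota,\beta_{\iota+1})$. By the $\mu$-chain condition, some $\PP_\mu$-generic filter contains $u_\iota$ for $\mu$ many $\iota$. In the corresponding extension $\mu$ is regular, so the first $\omega_1$ of these indices are bounded in $\mu$. Extend the filter to a $\PP$-generic filter that contains $q$. Then $Z_I$ has an uncountable bounded subset, a contradiction.
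\end{proof}

Let $N$ be a countable elementary submodel of a large $\HH{\chi}$ that contains all objects mentioned so far. Set $\xi=N\cap\omega_1$ and $\varepsilon=\sup(N\cap\mu)$, and enumerate $N\cap\mu$ as $\langle\nu_n\mid n<\omega\rangle$. Let $I_n=\{\nu_0,\dots,\nu_n\}$. Fix a well-ordering of $\omega$ of type $\xi$ and let $\zeta_n$ be the rank of $n$.

We construct $z\in{}^\xi2$, tight conditions $q_n\in N$ and increasing ordinals $\gamma_n\in N\cap\mu$, starting from the given $\gamma_0$. Let $r$ be the real formed from $z$ and the fixed well-ordering as in Definition \ref{def:avoid}(ii), and let $y=y_r$. We write $u_n=q_n\res\mu$ and $u_{-1}=p$. Step $n$ has four parts. Each uses only finitely many parameters from $N$, so all choices can be made in $N$.
\begin{enumerate}[label=(\arabic*)]
\item Choose $u\leq u_{n-1}$ in $\PP_\mu$ that decides $\dot b(\zeta_n)$ and, for some $\zeta<\xi$, decides $\dot b(\zeta)$ and $\dot a_{\nu_n}(\zeta)$ in opposite ways. Let $z(\zeta_n)$ be the value given to $\dot b(\zeta_n)$. Now $r\res n$, and hence $y(n)$, is known.
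\item If $y(m)\neq y(n)$ for all $m<n$, set $q=u$. Otherwise, let $m<n$ be maximal with $y(m)=y(n)$. Using part (4) of step $m$, choose $q\leq u\wedge q_m$ that forces $\dot Z_{I_m}\cap[\gamma_{m+1},\gamma_n)=\emptyset$.
\item Choose a tight $q_n\leq q$ that decides $\dot d_\mu\cap\gamma_n$, forces a specific ordinal $\geq\gamma_n$ into $\dot d_\mu$, and has $\max c_{q_n}(\nu,\mu)\geq\gamma_n$ for all $\nu\in I_n$.
\item Choose $\gamma_{n+1}<\mu$ above $\nu_n$, above the specific ordinal and the maxima in (3), and so large that it satisfies the claim for $q_n$ and $I_n$.
\end{enumerate}
The sequence $\langle u_n\mid n<\omega\rangle$ is descending and $\sup_n\gamma_n=\varepsilon$. For each $k<3$, the conditions $q_n$ with $y(n)=k$ form a descending sequence. Let $q^k$ be its limit. Then $q^k$ decides $\dot d_\mu\cap\varepsilon$, say as $e^k$. For $\nu\in N\cap\mu$, let $c^k_\nu$ be the union of the sets $c_{q_n}(\nu,\mu)$ with $y(n)=k$.

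By (2)--(4), for all large $n$ the set $e^k$ meets $[\gamma_n,\gamma_{n+1})$ if and only if $y(n)=k$. The same is true of each $c^k_\nu$. All these sets have supremum $\varepsilon$. They have order type at most $\xi$, since they are unions of end-extending countable sets in $N$. So the triples $\{e^0,e^1,e^2\}$ and $\{c^0_\nu,c^1_\nu,c^2_\nu\}$ all read $z$.

\begin{claim*}
The conditions $q^0\res\mu$, $q^1\res\mu$ and $q^2\res\mu$ have a common extension $u^*\in\PP_\mu$.
\end{claim*}

\begin{proof}
Each of the three sequences restricts to a cofinal subsequence of $\langle u_n\mid n<\omega\rangle$. So the conditions $q^k\res\mu$ can differ only in the new pairs that come from coordinates $\langle\nu,\beta\rangle$ with $\beta\geq\mu$.

A new pair from a coordinate with $\beta>\mu$ has supremum above $\mu$. This is clear if $\nu\geq\mu$. If $\nu<\mu$, then $\nu\in N$, so $\langle\nu,\mu\rangle$ eventually enters the domain, and we can use the second clause of tightness. The new pairs from coordinates with $\beta=\mu$ are the pairs $\langle\nu,c^k_\nu\rangle$. All other pairs in the second component of $q^k\res\mu$ have supremum below $\varepsilon$, since they lie in $N$ or come from a coordinate with $\beta\in N\cap\mu$.

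Obtain $u^*$ from $q^0\res\mu$ by adding the pairs $\langle\nu,c^1_\nu\rangle$ and $\langle\nu,c^2_\nu\rangle$ for all $\nu\in N\cap\mu$. We only have to check $(*)$ for the triples $\{c^0_\nu,c^1_\nu,c^2_\nu\}$, and these read $z$. If $\nu=\nu_n$, then by (1) the condition $u_n$ forces $\dot a_\nu(\zeta)\neq z(\zeta)$ for a fixed $\zeta<\xi$. As $\dot a_\nu$ is a $\PP_\nu$-name, $v=u_n\res\nu$ already forces this. So $v$ witnesses $(*)$.
\end{proof}

Every extension of $u^*$ in $\PP_\mu$ is compatible with $q^k$, and $q^k$ forces that $e^k$ is a trace of $\dot d$. By $(\dagger)$, the condition $u^*$ itself forces this, for each $k<3$. It also forces $z\subseteq\dot b$. Since $u^*\leq p$, $\varepsilon>\gamma_0$ and $\{e^0,e^1,e^2\}$ reads $z$, this contradicts the choice of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:omega2}]
Choose $F$ so that $\vec x$ begins with the elements of $A$, padded with zeros, followed by the constant function $1$. Force with the tight conditions of $\PP$. We have already verified (i).

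By Lemma \ref{lem:coding}, $\vec x$ is the only sequence of length $\omega_2$ each of whose proper initial segments has a code that is avoided by a ladder system. So $\{\vec x\}$ is $\Sigma_1(\omega_2)$-definable. The set $\HH{\omega_2}$ consists of the sets coded by the terms of $\vec x$. Hence the singleton of the structure $\langle\HH{\omega_2},\in,\vec x\rangle$ is $\Sigma_1(\omega_2)$-definable, and every set definable over this structure without parameters is $\Delta_1(\omega_2)$-definable.

Order $\HH{\omega_2}$ by the least index of a code. This well-ordering has type $\omega_2$, and its set of proper initial segments is definable over the structure. This proves (ii). The sets $A$ and $\NS$ are definable over the structure as well. By $\CH$, all perfect trees lie in $\HH{\omega_2}$, and each has $\aleph_2$ cofinal branches. So the usual recursion along the well-ordering defines a Bernstein set.
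\end{proof}

\subsection{Larger ordinal parameters}

A $\square_{\omega_1}$-sequence has at most one trace with any given supremum, so it avoids every element of ${}^{\omega_1}2$. By Lemma \ref{lem:coding}, $\square_{\omega_1}$ therefore fails in $V[G]$. This lets us recognize $\omega_2$ from larger ordinals.

\begin{lemma}\label{lem:square}
Let $\alpha\geq\omega_2$ be an ordinal such that no cardinal $\leq\alpha$ is weakly inaccessible. Assume that $\square_{\omega_1}$ fails and that $\square_\rho$ holds for all cardinals $\rho\geq\omega_2$ with $\rho^+\leq\alpha$. Then $\{\omega_2\}$ is $\Sigma_1(\alpha)$-definable.
\end{lemma}

\begin{proof}
Consider the transitive models $N$ of $\ZFC^-$ with $\alpha\in N$ that satisfy the following: $\alpha\geq\omega_2$, no cardinal $\leq\alpha$ is weakly inaccessible, and $\square_\rho$ holds whenever $\omega_2<\rho^+\leq\alpha$. One such model is $\HH{|\alpha|^+}$. It suffices to show that each of them satisfies $\omega_2^N=\omega_2$.

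Otherwise $\omega_2=(\rho^+)^N$ for some $N$-cardinal $\rho\geq\omega_2^N$. So there is a coherent sequence $\langle c_\beta\mid\beta\in\omega_2\cap\mathrm{Lim}\rangle$ of clubs of order type at most $\rho$. Since $\rho<\omega_2$, Jensen's forcing for $\square_{\omega_1}$ has a condition of length $\rho+1$. That is, there is a coherent sequence $\langle f_\gamma\mid\gamma\leq\rho\text{ a limit}\rangle$ of clubs of order type at most $\omega_1$. The images of the sets $f_{\otp(c_\beta)}$ under the increasing enumerations of the sets $c_\beta$ form a $\square_{\omega_1}$-sequence, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
Force as in Theorem \ref{thm:omega2} with the least Mahlo cardinal. Let $\vartheta<\delta$ be the least inaccessible cardinal of the extension. Now force with the full support iteration of length $\vartheta$ that, at stage $\iota$, uses Jensen's forcing for $\square_\rho$, where $\rho$ is the cardinal $\aleph_{2+\iota}$ of the current model.

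Jensen's forcing is $(\rho+1)$-strategically closed (see \cite{CFM}). Hence so is the tail of the iteration from stage $\iota$, and this tail adds no $\rho$-sequences. Proper initial segments of the iteration have size less than $\vartheta$. So $\vartheta$ remains inaccessible, $\square_\rho$ holds for all cardinals $\rho\in[\omega_2,\vartheta)$, and $\HH{\omega_3}$ is unchanged. In particular, $\CH$ still holds, $\square_{\omega_1}$ still fails, and the $\Sigma_1(\omega_2)$-definition of a well-ordering of the reals still works.

Lemma \ref{lem:square} now shows that (ii) implies (i). Since $\delta$ remains measurable and Woodin, Theorem \ref{thm:Hom} gives the converse.
\end{proof}

\section{Open questions}\label{sec:questions}

The range of parameters in Theorem \ref{thm:Hom} is optimal. For its hypothesis, there is a large gap between the theorem and Corollary \ref{cor:M2}.

\begin{question}
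Does a proper class of Woodin cardinals rule out $\Sigma_1(\alpha)$-definable well-orderings of the reals for all $\alpha<\omega_2$?
\end{question}

Lemma \ref{lem:square} depends on square sequences, which do not exist above a supercompact cardinal.

\begin{question}
Can there be a $\Sigma_1(\lambda^+)$-definable well-ordering of the reals, where $\lambda$ is a singular limit of supercompact cardinals?
\end{question}

\end{document}
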